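\documentclass{article}
\usepackage{amssymb,amsmath}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\st}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\textbf{Proof}: }
\newcommand{\hd}[1]{\medskip\noindent\emph{#1}}
\begin{document}

\title{Optimal automata for partition functions\\ on graphs of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Automata running on clique-width terms count the colorings of a graph in FPT time, but only in XP time if the edges between the color classes must also be counted. We determine when this loss is necessary, for every symmetric matrix $A$ of algebraic edge weights. The partition function of $A$ with arbitrary vertex weights can be computed in time $r^{k}\cdot\poly$ from a term with $k$ labels, where $r$ is the rank of a matrix attached to complete bipartite graphs. Under the Strong Exponential Time Hypothesis, this base is optimal. On graphs of degree $\Delta$, it grows as $\Delta^{\rho}$, where the integer $\rho$ is a noncommutative rank; the proof uses a zero estimate from transcendence theory. The problem is FPT if $\rho=0$, that is, if all cross-ratios of $A$ are roots of unity. It is W[2]-hard otherwise. For nonnegative matrices, this dichotomy also holds without vertex weights.
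\end{abstract}

\section*{Introduction}

The tuples of sets of vertices that satisfy a monadic second-order (MS) formula can be counted by running an automaton on a clique-width term \cite{CMR}. Courcelle and Durand \cite{CD} extend this method with \emph{fly-automata}, whose states may contain unbounded counters. Some of their algorithms, such as the one that counts $q$-colorings, are FPT in the number $k$ of labels of the term. Others, such as those that count the edges inside or between sets of vertices, are only XP: the exponent of the running time grows with $k$. They note that their constructions explain this difference only in part. They also find that automata designed by hand can be better than those built from formulas, and they ask for general criteria for such improvements.

We answer both questions for the functions that count colorings according to their edge statistics. Let $D$ be a finite set of colors and $A$ a symmetric $D\times D$ matrix of algebraic numbers. The \emph{partition function} of a graph $G$, whose vertices $v$ carry weight vectors $w_v$ indexed by $D$, is
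\[
Z_A(G,w):=\sum_{\sigma:V_G\to D}\ \prod_{v\in V_G}w_v(\sigma(v))\prod_{uv\in E_G}A_{\sigma(u)\sigma(v)} .
\]
It is the generating function of the numbers of edges inside and between the color classes. Special cases are the numbers of colorings, independent sets and list homomorphisms, and the Ising and Potts models with external fields. The matrix is fixed. The input is a term defining $G$, together with the weights.

\hd{Overview of the main definitions.}

Color the two sides of the complete bipartite graph $K_{m,\delta}$ and take the product of its edge weights. This gives a matrix indexed by the colorings of the two sides. We let $r_A(\Delta)$ be the largest rank of such a matrix for $m,\delta\le\Delta$, each connected block of $A$ being treated separately. We let $R(A):=\sup_\Delta r_A(\Delta)$.

A \emph{cross-ratio} of $A$ is a number $A_{ab}A_{a'b'}/(A_{ab'}A_{a'b})$ whose four factors are nonzero. Writing the cross-ratios in terms of multiplicatively independent numbers gives a family of integer bilinear forms. The \emph{exponent} $\rho(A)$ is the largest noncommutative rank of such a family over the submatrices of $A$ without zeros. It is $0$ exactly when all cross-ratios are roots of unity.

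\hd{Main results.}

Let $n$ be the number of vertices of $G$ and $\Delta$ its maximum degree. SETH is the Strong Exponential Time Hypothesis. The following hold for every $A$.

\begin{quote}
(1) $Z_A$ can be computed in time $r_A(\Delta)^k\cdot\poly$ (Theorem 5).

(2) If $r_A(\Delta)\geq2$, then, under SETH, no smaller base is possible on graphs of degree $\Delta+O(1)$ (Theorem 13).

(3) $r_A(\Delta)=\Theta(\Delta^{\rho(A)})$ (Theorem 8).

(4) If $\rho(A)\geq1$, computing $Z_A$ is W[2]-hard for the parameter $k$ (Theorem 14). If $A$ is nonnegative, this holds without vertex weights (Theorem 15).
\end{quote}

So a single automaton, built by linear algebra, has the optimal base for all matrices. Table 1 shows the resulting classification.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
Condition & Complexity & Base, optimal under SETH\\\hline\hline
$R(A)=1$ & polynomial on all graphs & $1$\\\hline
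$1<R(A)<\infty$ & FPT & $R(A)$\\\hline
$\rho(A)\geq1$ & XP and W[2]-hard & $\Theta(\Delta^{\rho(A)})$\\\hline
\end{tabular}

\smallskip Table 1: The complexity of $Z_A$ for the parameter $k$.
\end{center}

In terms of $n$, the running time is $f(k)\cdot n^{\rho(A)k+O(1)}$, even if the colorings must satisfy a fixed MS formula (Corollary 6). We prove that the coefficient $\rho(A)$ is also optimal in this form when the cross-ratios are powers of one number, up to roots of unity. For example, it is $q-1$ for the Potts model with $q$ colors. For the other matrices, our bound is tight in terms of $\Delta$, but we do not know whether it is tight in terms of $n$.

\hd{Related work.}

The matrices with a polynomial-time partition function on all graphs are classified in \cite{BG,CCL}. XP algorithms for graph polynomials and clique-width appear in \cite{MRAG}. Fomin \emph{et al.}\ \cite{FGLS} prove that Max-Cut is W[1]-hard for this parameter.

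Tight bounds for clique-width have mostly been obtained one problem at a time. Lampis \cite{Lam} finds the base $2^q-2$ for $q$-colorability. Ganian \emph{et al.}\ \cite{GHKOS} extend this to the existence of homomorphisms, for a large family of targets. For matrices with entries $0$ and $1$, $R(A)$ counts common neighborhoods, as their base does. These two articles concern decision problems, so their lower bounds do not follow from ours. In the XP regime, Curticapean and Marx \cite{CM} give a tight bound for counting perfect matchings, using label classes as counters. See \cite{BK} for recent work on clique packing.

The closest general result is that of Focke, Marx and Rz\k{a}\.{z}ewski \cite{FMR}, who find the optimal base for counting list homomorphisms, with tree-width as parameter. Our gadgets play the role of theirs. The use of ranks to design algorithms goes back at least to Lov\'asz \cite{Lov}. Turning a rank into a lower bound by inverting a submatrix is an idea of \cite{CLN}, and the grouping of variables comes from \cite{LMS}. To our knowledge, no earlier result covers all matrices for clique-width, and the role of noncommutative rank is new.

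\hd{Summary of article}: Section 1 gives the definitions. Section 2 constructs the automaton and Section 3 determines the growth of its dimension. Section 4 builds the gadgets that Section 5 uses for the lower bounds. Section 6 lists some open questions.

\section{Definitions}

\subsection{Terms}

Graphs are finite, simple and undirected. The signature $F_k$ has a constant for the empty graph and one for a single vertex with each label $i\in[k]$. Its operations are the disjoint union $\oplus$, the relabellings $relab_h$ for $h:[k]\to[k]$, and the operations $add_{i,j}$ for $i\ne j$, which join every vertex labelled $i$ to every vertex labelled $j$. A term $t$ defines a graph $G(t)$. The subterm at a position $u$ defines a labelled subgraph $G(t)/u$. A \emph{class} at $u$ is a nonempty set consisting of all its vertices with a given label. A term is \emph{linear} if each $\oplus$ has a constant as one of its arguments.

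A term is \emph{irredundant} if no operation adds an edge that is already present. Every term can be made irredundant in polynomial time, without new labels (\cite{CD}, Proposition 35). In such a term, all vertices of a class at $u$ receive the same new neighbors above $u$. Their number is the \emph{future degree} of the class.

\subsection{Ranks and exponents}

We fix a number field $\FF\subseteq\mathbb{C}$ that contains the entries of $A$ and all weights, and we put $d:=|D|$. The length of the input is $\Vert I\Vert$. Constants and degrees of polynomials may depend on $A$ and $\FF$, but not on $k$.

For $x,y\in\NN^D$, we put $|x|:=\sum_a x_a$ and
\[
\beta(x,y):=\prod_{a,b\in D}A_{ab}^{\,x_ay_b},\qquad\text{with }0^0=1 .
\]
If $x$ and $y$ count the colors on the two sides of a complete bipartite graph, then $\beta(x,y)$ is the product of its edge weights. We also write $\beta(x,y)$ when $x$ and $y$ are the colorings themselves. The unit vector of color $a$ is $e_a$.

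\st{Definition 1}: \emph{Blocks and ranks.}

Let $H$ be the graph on $D$ with an edge $ab$, possibly a loop, whenever $A_{ab}\ne0$. A nonbipartite component $K$ of $H$ gives the \emph{block} $(K,K)$. A bipartite component with nonempty sides $S,T$ gives the two blocks $(S,T)$ and $(T,S)$.

For a block $(S,T)$ and $m,\delta\geq1$, let $B_{m,\delta}$ be the matrix with entries $\beta(x,y)$, for $x\in\NN^S$ with $|x|=m$ and $y\in\NN^T$ with $|y|=\delta$. Then $r_A(\Delta)$ is the largest rank of these matrices, over all blocks and all $m,\delta\le\Delta$. It is $1$ if there is no such matrix.

\st{Definition 2}: \emph{Rectangles and exponents.}

A \emph{rectangle} is a pair $(S,T)$ of nonempty sets of colors such that the submatrix $A[S,T]$ has no zero entry. Then $\beta$ extends to $\ZZ^S\times\ZZ^T$ and is multiplicative in each argument. Let $\ZZ_0^S$ and $\QQ_0^S$ consist of the vectors whose entries sum to $0$. The values of $\beta$ on $\ZZ_0^S\times\ZZ_0^T$ generate the same group as the cross-ratios of $A[S,T]$. Choose a basis $\pi_1,\dots,\pi_s$ of this group modulo torsion. Then
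\[
\beta(\xi,\eta)=\zeta(\xi,\eta)\,\pi_1^{E_1(\xi,\eta)}\cdots\pi_s^{E_s(\xi,\eta)},
\]
where $\zeta(\xi,\eta)$ is a root of unity and the $E_j$ are integer bilinear forms.

For a subspace $U$ of $\QQ_0^S$, let $U^\perp$ be the set of $\eta\in\QQ_0^T$ such that $E_j(U,\eta)=0$ for all $j$. We put
\[
\nu(U):=\codim U^\perp,\qquad \rho(S,T):=\min_U\,(\codim U+\nu(U)).
\]
This minimum is the \emph{noncommutative rank} of $E_1,\dots,E_s$ \cite{FR}. It is $0$ if and only if $s=0$. The rectangle is \emph{cyclic} if $s=1$; then $\rho(S,T)$ is the ordinary rank of $E_1$. Finally, $\rho(A)$ is the largest $\rho(S,T)$, or $0$ if $A=0$.

\st{Examples 3}: (a) Suppose that $A$ has entries $0$ and $1$. Then $\beta(x,y)=1$ if the support of $y$ lies in the common neighborhood of the support of $x$, and $\beta(x,y)=0$ otherwise. The inclusion matrix of a family of distinct sets is triangular. So $R(A)$ is the largest number, over the blocks $(S,T)$, of nonempty common neighborhoods of nonempty subsets of $S$. For $q$-colorings with $q\geq3$, it is $2^q-2$.

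(b) Let $A=\left(\begin{smallmatrix}1&1\\1&\lambda\end{smallmatrix}\right)$, so that $Z_A$ counts the sets of vertices according to their numbers of inner edges. If $\lambda$ is a root of unity of order $p$, then $R(A)=p$. If $\lambda$ is neither zero nor a root of unity, then $\rho(A)=1$.

(c) The Potts matrix has $\lambda$ on the diagonal and $1$ elsewhere. If $\lambda$ is neither zero nor a root of unity, then $(D,D)$ is a cyclic rectangle and $\rho(A)=d-1$.

(d) Let $H$ be bipartite, with the block
\[
\left(\begin{smallmatrix}1&1&1&1\\1&1&2&3\\1&1/2&1&5\\1&1/3&1/5&1\end{smallmatrix}\right).
\]
The three forms, for the primes $2,3,5$, span the skew-symmetric $3\times3$ matrices. Each linear combination of them has rank at most $2$, but $\rho(A)=3$.

\bigskip

Our gadgets use weights of both signs. The next fact shows that the lower bounds for computing $Z_A$ do not depend on this.

\st{Proposition 4}: Computing $Z_A$ reduces in polynomial time to polynomially many evaluations on the same term with positive integer weights.

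\pf Let $\FF=\QQ(\alpha)$. After scaling each $w_v$, we have $w_v(a)=p_{v,a}(\alpha)$ for integer polynomials $p_{v,a}$ of bounded degree. With the weights $p_{v,a}(X)+Y$, the partition function is a polynomial of degree $O(n)$ in $X$ and $Y$. We interpolate it on a grid of integers where $Y$ is large enough to make all weights positive. Then we substitute $X=\alpha$ and $Y=0$. $\square$

\section{The automaton}

A direct construction would record how many vertices of each class have each color. We record only the effect of these numbers on the edges still to be added. The result is a fly-automaton on terms annotated with their future degrees.

\st{Theorem 5}: For $t\in T(F_k)$ defining a graph of maximum degree $\Delta$, one can compute $Z_A(G(t),w)$ in time $r_A(\Delta)^k\cdot\poly(\Vert I\Vert)$.

\pf Put $r:=r_A(\Delta)$.

\hd{Reduction to blocks.} The function $Z_A$ is multiplicative over connected components, and we get a term for a component by replacing the other vertices by the empty graph. So we may assume that $G=G(t)$ is connected and has an edge, and that $t$ is irredundant.

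A coloring of nonzero weight maps $G$ into one component of $H$. If that component is bipartite, the side of one vertex determines the sides of all others. Hence $Z_A$ splits into at most $d$ sums. In each of them, every vertex $v$ ranges over a set $D_v$ of colors, and $(D_v,D_{v'})$ is a block for every edge $vv'$. We compute one such sum.

\hd{States.} Fix a position $u$. Let the class of label $i$ have $m_i$ vertices and future degree $\delta_i$. If $\delta_i>0$, its vertices have a common neighbor. Therefore $m_i,\delta_i\le\Delta$, and they all have the same set $D_v=S$, for a block $(S,T)$. We write $[x]_{\delta_i}$ for row $x$ of the matrix $B_{m_i,\delta_i}$ of this block, and $V_i$ for its row space. If $\delta_i=0$, we put $V_i:=\FF$ and $[x]_0:=1$. The state at $u$ is
\[
q_u:=\sum_\sigma W_u(\sigma)\bigotimes_i\,[x_i(\sigma)]_{\delta_i}\ \in\ \bigotimes_iV_i .
\]
Here $\sigma$ ranges over the allowed colorings of $G(t)/u$, $W_u(\sigma)$ is the weight of $\sigma$ in that graph, and $x_i(\sigma)$ counts the colors in class $i$. At the root, all future degrees are $0$, so the state is the desired number.

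We view $q_u$ as a function with one column variable $y_i$ per class. For each class, choose a set $Y_i$ of at most $r$ columns that form a column basis. We store the values of $q_u$ on $\prod_iY_i$, that is, at most $r^k$ numbers. The value of a member of $V_i$ at any column is a fixed linear combination of its values on $Y_i$. By treating one variable at a time, we can thus evaluate $q_u$ on any product of sets of at most $r$ columns, with $O(kr^{k+1})$ operations.

\hd{Transitions.} The states at constants are immediate. Two classes that are merged by a union or a relabelling have the same future degree $\delta$, and $[x+x']_\delta$ is the pointwise product of $[x]_\delta$ and $[x']_\delta$. Hence the state at a union is the pointwise product of the states at its sons. The state at a relabelling is obtained by identifying the variables of the merged labels. In both cases, it suffices to evaluate the states of the sons on the new sets $Y_i$.

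Consider now $add_{i,j}$. Nothing changes if one of the two labels is absent. Otherwise, each summand of the state must be transformed by
\[
[x]_{\delta_i}\otimes[x']_{\delta_j}\ \longmapsto\ \beta(x,x')\,[x]_{\delta_i-m_j}\otimes[x']_{\delta_j-m_i}. \tag{1}
\]
For fixed $x'$, the right-hand side depends linearly on $[x]_{\delta_i}$, because
\[
\beta(x,x')\,[x]_{\delta_i-m_j}(y)=[x]_{\delta_i}(y+x').
\]
By symmetry, for fixed $x$ it depends linearly on $[x']_{\delta_j}$. So (1) extends to a linear map on $V_i\otimes V_j$: define it on pairs of basis rows, and expand one argument after the other. Applying this map to the state takes $O(r^{k+2})$ operations.

\hd{Cost.} Each $B_{m,\delta}$ has at most $(n+1)^d$ rows and columns. So $r$ is polynomial in $n$, and Gaussian elimination gives all bases and linear maps in polynomial time. Each stored value is a sum of at most $d^n$ products of polynomially many weights and entries of $A$. It has polynomial length. $\square$

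\st{Corollary 6}: Let $\varphi$ be a fixed MS formula with one free set variable for each color. The part of $Z_A$ contributed by the colorings that satisfy $\varphi$ can be computed in time $f(k)\cdot r_A(\Delta)^k\cdot\poly(\Vert I\Vert)$, for some function $f$.

\pf For each $k$, a finite deterministic automaton checks $\varphi$ on terms with colored constants (\cite{CD}, Theorem 29). We keep one tensor for each of its states, summing over the colorings that reach that state. We omit the reduction to blocks and take $S=T=D$. Up to zero rows and columns, the matrices are then block diagonal, with rank at most $d\cdot r_A(\Delta)$. At a union, we sum over the pairs of states of the automaton. $\square$

\section{The growth of the rank}

The lower bound on $r_A$ uses the following case of Philippon's zero estimate (\cite{Phi}; see also \cite{Wal}, Theorem 5.1). A \emph{subtorus of codimension} $c$ of $(\mathbb{C}^*)^\rho$ is the common kernel of the characters in a saturated sublattice of rank $c$ of $\ZZ^\rho$.

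\st{Theorem 7} \cite{Phi}: For each $\rho\geq1$, there is an integer $C\geq1$ with the following property. Let $\Sigma$ be a finite subset of $(\mathbb{C}^*)^\rho$ containing the identity, and let $\ell\geq1$. Suppose that a nonzero polynomial of degree at most $\ell$ in each variable vanishes on all products of $\rho$ elements of $\Sigma$. Then there is a subtorus, of some codimension $c\geq1$, of which $\Sigma$ meets at most $C\ell^c$ cosets.

\st{Theorem 8}: $r_A(\Delta)=\Theta(\Delta^{\rho(A)})$.

\pf \emph{Upper bound.} Group the rows and columns of $B_{m,\delta}$ by their supports. This gives at most $4^d$ submatrices. The one with supports $S,T$ is zero unless $(S,T)$ is a rectangle. In that case, let $U$ attain the minimum in Definition 2. The integer points of $U$ and $U^\perp$ contain sublattices $L$ and $L'$ of finite index with $\beta(L,L')=1$. The rows lie in $O(\Delta^{\codim U})$ cosets of $L$, and the columns in $O(\Delta^{\nu(U)})$ cosets of $L'$. Each pair of cosets gives a submatrix of rank at most one, since
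\[
\beta(x+l,y+l')=\beta(x,y)\,\beta(l,y)\,\beta(x,l')\qquad(l\in L,\ l'\in L').
\]
The rank is therefore $O(\Delta^{\rho(S,T)})$.

\hd{Lower bound.} Let $(S,T)$ be a rectangle with $\rho:=\rho(S,T)\geq1$.

\medskip\noindent\emph{Claim}: There is a subspace $U$ of $\QQ_0^S$ of dimension $\rho$ such that $\nu(W)\geq\dim W$ for all subspaces $W\subseteq U$.

\emph{Proof}: Put $g(W):=\dim W-\nu(W)$ and $g^*(U):=\max_{W\subseteq U}g(W)\geq0$. We have $(W+W')^\perp=W^\perp\cap W'^\perp$ and $(W\cap W')^\perp\supseteq W^\perp+W'^\perp$. Hence
\[
g(W\cap W')+g(W+W')\geq g(W)+g(W').
\]
Choose $U$ of least dimension such that $\dim U-g^*(U)\geq\rho$; the whole space satisfies this inequality. The subspaces of $U$ that maximize $g$ are closed under intersection, so there is a least one, $W_0$. If $g^*(U)>0$, then $W_0\ne0$. A hyperplane $U'$ of $U$ that does not contain $W_0$ then has $g^*(U')\le g^*(U)-1$, which contradicts the choice of $U$. So $g^*(U)=0$, and $\dim U=\rho$ by minimality. $\square$

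\medskip

Let $\xi_1,\dots,\xi_\rho$ be integer vectors that form a basis of $U$, and put $\gamma(\eta):=(\beta(\xi_i,\eta))_{i\le\rho}$. Fix $b_0\in T$. Let $\Omega(h)$ be the set of combinations of the vectors $e_b-e_{b_0}$, for $b\in T-\{b_0\}$, with integer coefficients in $[0,h]$. For $\ell\geq1$, consider the matrix $(\beta(\xi,\eta))$ with rows $\xi=\sum_ij_i\xi_i$, where $0\le j_i\le\ell$, and columns $\eta\in\Omega(\rho C\ell)$.

Suppose that its rows are linearly dependent. The dependency is a polynomial to which Theorem 7 applies, with $\Sigma:=\gamma(\Omega(C\ell))$. The characters that define the resulting subtorus span a subspace $W\subseteq U$ of dimension $c$. If $\gamma(\eta)$ and $\gamma(\eta')$ lie in the same coset, then $\eta-\eta'\in W^\perp$. Since $\nu(W)\geq c$, some $c$ of the vectors $e_b-e_{b_0}$ are independent modulo $W^\perp$. So $\Sigma$ meets at least $(C\ell+1)^c>C\ell^c$ cosets, a contradiction.

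The matrix thus has rank $(\ell+1)^\rho$. Add a fixed vector to all $\xi$, and another to all $\eta$, to make them nonnegative with sums $m,\delta=O(\ell)$. This only multiplies rows and columns by nonzero numbers. We obtain a submatrix of $B_{m,\delta}$ for the block containing $(S,T)$. As $r_A$ is nondecreasing, the result follows. $\square$

\section{Gadgets}

We show that vertex weights make every block of rank at least $2$ able to express all functions of the colors, once proportional colors are removed.

\st{Definition 9}: \emph{Reduced pairs and gadgets.}

The \emph{support graph} of a pair $(S,T)$ of sets of colors is the bipartite graph, on a copy of $S$ and a copy of $T$, whose edges are the nonzero entries of $A[S,T]$. The pair is \emph{reduced} if this graph is connected, $|S|,|T|\geq2$, and $A[S,T]$ has no two proportional rows and no two proportional columns. Every block or rectangle whose submatrix has rank at least $2$ yields a reduced pair: keep one row and one column from each proportionality class.

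A \emph{gadget} for $(S,T)$ is a weighted bipartite graph with a list of pairwise nonadjacent \emph{terminals}. The weights on one side vanish outside $S$, and those on the other side vanish outside $T$. Its \emph{function} maps each coloring of the terminals to the total weight of its extensions, the weights of the terminals included.

\bigskip

In this section, $(S,T)$ is a reduced pair, and $N(a)$ is the neighborhood of $a$ in its support graph. The vertices of the \emph{pair graph} are the $2$-element subsets of $S$ and those of $T$. A pair $\{a,a'\}\subseteq S$ is adjacent to a pair $\{b,b'\}\subseteq T$ if the corresponding $2\times2$ minor of $A$ is nonzero.

\st{Lemma 10}: The pair graph is connected.

\pf Each step below also holds with $S$ and $T$ exchanged.

(i) \emph{Every pair is connected to a pair that has a common neighbor.} Let $a,a'$ be at distance at least $4$. Let $b$ and $b'$ be their respective neighbors on a shortest path between them. Then $A_{ab'}=A_{a'b}=0$, so $\{a,a'\}$ is adjacent to the closer pair $\{b,b'\}$. We repeat this step.

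(ii) \emph{All pairs contained in $N(b)$ lie in one component.} Say that $b'$ \emph{separates} $a,a'\in N(b)$ if $A_{ab'}/A_{ab}\ne A_{a'b'}/A_{a'b}$. This means that $\{a,a'\}$ is adjacent to $\{b,b'\}$. Since no two rows are proportional, any two members of $N(b)$ are separated by some $b'$.

It suffices to connect two pairs $\{a,a'\}$ and $\{a,a''\}$ that share an element. Let $b'$ separate the first and $b''$ the second. If one of them separates both pairs, we are done. Otherwise, both separate $a'$ from $a''$, and we have the walk
\[
\{a,a'\},\ \{b,b'\},\ \{a',a''\},\ \{b,b''\},\ \{a,a''\}.
\]
When $|N(b)|\geq2$, we denote this component by $\kappa(b)$.

(iii) \emph{If $a$ and $b$ are adjacent and have degree at least $2$, then $\kappa(a)=\kappa(b)$.} This is clear if $\{a,a'\}$ is adjacent to $\{b,b'\}$ for some $a'\in N(b)-\{a\}$ and $b'\in N(a)-\{b\}$. So suppose that all these minors vanish, and fix such $a',b'$. Then $A_{a'b'}\ne0$, so $\{a,a'\}\subseteq N(b)\cap N(b')$ and $\kappa(b)=\kappa(b')$.

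As in (ii), $\{b,b'\}$ is adjacent to some pair $\{a,a''\}$. By our assumption, $a''\notin N(b)$. The minor is nonzero, so $a''\in N(b')$. Hence $\kappa(a)=\kappa(b')=\kappa(b)$.

The vertices of degree at least $2$ induce a connected subgraph of the support graph. So all components $\kappa(\cdot)$ coincide, and (i) completes the proof. $\square$

\bigskip

Choose two colors of $S$ that have a common neighbor $b$, and name them $0$ and $1$. A \emph{bit} is a vertex whose weight vanishes on all other colors. The next lemma is a standard kind of expressibility result; compare \cite{BDGJM}.

\st{Lemma 11}: Every function $g:\{0,1\}^q\to\FF$ is the function of a gadget whose terminals are bits. Its graph depends only on $q$, and its degree is bounded by an absolute constant.

\pf Choose $b'$ such that the minor on $\{0,1\}\times\{b,b'\}$ is nonzero. Join two bits to a vertex with weight $1$ on $b$, weight $\tau$ on $b'$, and $0$ elsewhere. We get a $2\times2$ matrix whose entries are nonzero for $\tau=0$, and whose determinant is a nonzero multiple of $\tau$. Its cross-ratio is thus a nonconstant function of $\tau$. With a suitable rational $\tau$ and suitable weights on the two bits, we obtain $\left(\begin{smallmatrix}1&1\\1&\lambda\end{smallmatrix}\right)$ with $\lambda\notin\{0,1,-1\}$.

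Two copies of this gadget in series, with an extra weight $(1,\tau')$ on the middle bit, give
\[
\begin{pmatrix}1+\tau'&1+\lambda\tau'\\1+\lambda\tau'&1+\lambda^2\tau'\end{pmatrix}.
\]
For $\tau'=-1$ only the upper left entry vanishes, and for $\tau'=-\lambda^{-2}$ only the lower right one does. After rescaling, we get the constraints $z\vee z'$ and $\neg z\vee\neg z'$. Together they give negation, hence also equality and implication.

Let $z_1,\dots,z_q$ be the terminals. For each $\alpha\in\{0,1\}^q$, add a bit $s_\alpha$ of weight $(1,g(\alpha)-1)$, with the constraints that $s_\alpha=1$ implies $z_i=\alpha_i$ for all $i$. Summing over $s_\alpha$ gives the factor $g(\alpha)$ if $z=\alpha$, and $1$ otherwise. The product of these factors is $g(z)$. To bound the degree, replace each bit by a chain of equal bits. $\square$

\st{Proposition 12}: There is a constant $c_0$ such that every function $F:S^p\times T^q\to\FF$ is the function of a gadget of degree at most $c_0$. Its graph depends only on $p$ and $q$. For fixed $p$ and $q$, its weights are computable from $F$ in polynomial time.

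\pf Consider a path of length $L$ from a terminal with colors in $S$ to a bit. Give its inner vertices distinct indeterminates as weights. Its function is an $S\times\{0,1\}$ matrix $\Phi$. By the Cauchy--Binet formula, the minor of $\Phi$ on rows $a,a'$ is a sum over the walks of length $L$ from $\{a,a'\}$ to $\{0,1\}$ in the pair graph. Distinct walks give distinct monomials, with nonzero coefficients. By Lemma 10, all these minors are nonzero polynomials if $L$ is even and large enough. We fix rational values of the indeterminates that keep them nonzero.

The rows $\Phi(a)\in\FF^2$ are now nonzero and pairwise nonproportional. Their $(d-1)$-th tensor powers are therefore linearly independent, by Vandermonde's determinant. The same construction, with $L$ odd, works for a terminal with colors in $T$.

Attach $d-1$ such paths to each of the $p+q$ terminals. Each coloring of the terminals gives a function of the $(d-1)(p+q)$ end bits, namely a tensor product of these powers. These functions are linearly independent. So there is a function $g$ of the end bits, depending linearly on $F$, whose scalar product with each of them is the corresponding value of $F$. We attach the gadget of Lemma 11 for $g$ to the end bits. $\square$

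\section{Lower bounds}

We use the following consequence of SETH \cite{IPZ}: for no $\varepsilon>0$ can the satisfiability of a CNF formula $\psi$ with $N$ variables be decided in time $2^{(1-\varepsilon)N}\poly(|\psi|)$. All terms constructed below are linear. We write $[P]$ for the truth value, $0$ or $1$, of a condition $P$.

\subsection{The base}

\st{Theorem 13}: There is a constant $c$ such that the following holds under SETH. If $r:=r_A(\Delta)\geq2$ and $0<\varepsilon<r-1$, then $Z_A$ cannot be computed in time $(r-\varepsilon)^k\poly(\Vert I\Vert)$, even for linear terms that define graphs of degree at most $\Delta+c$.

\pf Take a block and $m,\delta\le\Delta$ such that $B_{m,\delta}$ has rank $r$. Replacing a color by a proportional one only rescales rows or columns of this matrix. So the rank is still $r$ on a reduced pair $(S,T)$. Choose colorings $x^1,\dots,x^r\in S^m$ with independent rows, and functions $g_1,\dots,g_r$ on $T^\delta$ such that
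\[
\sum_{y\in T^\delta}\beta(x^i,y)\,g_j(y)=[i=j]. \tag{2}
\]
Fix $p$ such that $q:=\lfloor p\log_2r\rfloor>p\log_2(r-\varepsilon)$. Encode each $\alpha\in\{0,1\}^q$ injectively as a word $\widehat\alpha\in\{1,\dots,r\}^p$.

Let $\psi$ be a CNF formula. We may assume that $q$ divides its number $N$ of variables, and we divide these into groups of size $q$. For each clause and each group, we take a gadget whose terminals are $p$ \emph{input sets} of $\delta$ vertices, $p$ \emph{output sets} of $m$ vertices, and two bits $z,z'$. Let $y_h$ and $x_h$ be the colorings of the $h$-th input and output sets. The function of the gadget is
\[
\sum_{\alpha\in\{0,1\}^q}\bigl[z'=(z\vee\alpha\text{ satisfies the clause})\bigr]\prod_{h=1}^{p}g_{\widehat\alpha_h}(y_h)\,[x_h=x^{\widehat\alpha_h}].
\]
We omit the input sets and their factors for the first clause, and the output sets and their factors for the last one. By Proposition 12, these gadgets exist, and finitely many suffice.

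For each group, we join each output set completely to the corresponding input set of the next clause. For each clause, we identify the bit $z'$ of a group with the bit $z$ of the next group. We force the first bit to be $0$ and the last one to be $1$. By (2), only the summands in which each group has the same $\alpha$ for all clauses survive. The bits check that each clause is satisfied. Hence $Z_A$ is the number of satisfying assignments of $\psi$.

The degree is at most $\Delta+2c_0$. We build the graph clause by clause and, within a clause, group by group. The current output sets need $pN/q$ labels. The gadget under construction needs $O(1)$ labels, and one label holds all finished vertices. So $k=pN/q+O(1)$, and $(r-\varepsilon)^k=O(2^{(1-\varepsilon')N})$ for some $\varepsilon'>0$. This contradicts SETH. $\square$

\subsection{The exponent}

Theorems 8 and 13 exclude a running time $C^k\poly(\Vert I\Vert)$ when $\rho(A)\geq1$. To exclude all FPT algorithms, we must store a large number in one class and read it with a bounded number of extra labels. Lagrange interpolation allows this.

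\st{Theorem 14}: (1) If $\rho(A)\geq1$, deciding whether $Z_A\ne0$ is W[2]-hard for the parameter $k$.

(2) Let $A$ have a cyclic rectangle $(S,T)$ with $\rho(S,T)=r$. Under SETH, there are no $f$ and $\varepsilon>0$ such that $Z_A$ can be computed in time $f(k)\,n^{(r-\varepsilon)k}\poly(\Vert I\Vert)$.

\pf We reduce from the following \emph{selection problem}. There are $r\kappa$ variables with values in $\{1,\dots,m\}$. There are $M$ clauses, each a disjunction of conditions that involve one variable. We construct, in time polynomial in $\kappa$, $m$ and $M$, an instance with $k=\kappa+O(1)$ and $n=O(\kappa mM)$ whose partition function is the number of solutions.

\hd{Registers and probes.} Deleting proportional rows and columns changes neither the group of cross-ratios nor the rank of $E_1$. So we may assume that $(S,T)$ is reduced. Choose $a_0,\dots,a_r\in S$ such that the linear forms $E_1(e_{a_i}-e_{a_0},\cdot)$, for $1\le i\le r$, are independent. Take a dual family, and multiply it by an integer that clears denominators and torsion. We get $\eta_1,\dots,\eta_r\in\ZZ_0^T$ and a nonzero number $\mu$, not a root of unity, such that
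\[
\beta(e_{a_i}-e_{a_0},\eta_j)=\mu^{[i=j]}.
\]
A \emph{probe} is a set of vertices of a fixed size, large enough to have colorings $y_0,\dots,y_r$ by $T$ such that the color counts of $y_i$ and $y_0$ differ by $\eta_i$.

A \emph{register} is a set of $rm$ vertices. Its coloring $x$ \emph{stores} $(v_1,\dots,v_r)$ if, for each $i\geq1$, exactly $v_i$ vertices have color $a_i$, and the remaining vertices have color $a_0$. In that case,
\[
\beta(x,y_i)=\theta_i\,\mu^{v_i}\,\beta(x,y_0),\qquad\text{where }\theta_i:=\beta(e_{a_0},\eta_i)^{rm}. \tag{3}
\]

\hd{Cells.} Divide the variables into $\kappa$ groups of size $r$. For each clause, each group and each $i\le r$, we make a \emph{scan}, which is a sequence of \emph{cells} $j=1,\dots,m$. A cell is a gadget whose terminals are a probe, one register vertex and four bits $s,s',z,z'$. Its function is zero except in the following cases.

\begin{quote}
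If $s=s'$, we require $z'=z$. The probe has weight $\theta_i^{-1}$ when colored $y_i$, and $-\mu^j$ when colored $y_0$.

If $s=0$ and $s'=1$, the cell is \emph{selected}. We require that $z'=1$ exactly when $z=1$ or the value $j$ for the $i$-th variable of the group satisfies the clause. The probe must be colored $y_0$, with weight $L_j:=\prod_{j'\ne j}(\mu^j-\mu^{j'})^{-1}$.
\end{quote}

In both cases, the register vertex must have color $a=a_i$ if $s=0$, and $a=a_0$ if $s=1$. It carries the \emph{correction factor} $\beta(e_a,y_0)^{-rm}$. We omit the probes and their factors for the first clause, and the register vertices and their factors for the last one. By Proposition 12, the cells have bounded size and their weights can be computed in polynomial time.

\hd{Assembly.} We chain the bits $s,s'$ along each scan, and the bits $z,z'$ along all the cells of each clause. Each chain starts with $0$ and ends with $1$. So each scan selects exactly one cell, and the selected values satisfy the clause. The register vertices made for one clause and one group form a register that stores the selected values. We join it completely to all probes made for the same group and the next clause.

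Suppose that this register has coloring $x$ and stores $(v_1,\dots,v_r)$, and that scan $i$ of the next clause selects cell $j$. By (3), summing over the colorings of the probes of this scan gives
\[
\beta(x,y_0)^m\prod_{j'\ne j}\frac{\mu^{v_i}-\mu^{j'}}{\mu^j-\mu^{j'}}=\beta(x,y_0)^m\,[v_i=j].
\]
The $r$ scans produce the factor $\beta(x,y_0)^{rm}$, which the correction factors cancel. So all clauses use the same values, and each solution contributes $1$. Building the cells in order needs one label for the current register of each group, one for the register under construction, and $O(1)$ others.

\hd{Consequences.} If $\rho(A)\geq1$, some cross-ratio is not a root of unity. Its $2\times2$ submatrix is a cyclic rectangle with $r=1$. The existence of a dominating set of size at most $\kappa$ is a selection problem with one clause per vertex, and it is W[2]-hard \cite{DF}. This proves (1).

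A CNF formula $\psi$ with $N$ variables is a selection problem with $m=2^{\lceil N/(r\kappa)\rceil}$. For fixed $\kappa$, an algorithm as in (2) would solve it in time $m^{(r-\varepsilon)\kappa+c}\poly(|\psi|)$, where $c$ does not depend on $\kappa$. For large $\kappa$, this contradicts SETH. $\square$

\subsection{Graphs without vertex weights}

\st{Theorem 15}: Let $A$ be nonnegative, and let all vertex weights be $1$. If every $2\times2$ submatrix of $A$ with positive entries is singular, then computing $Z_A$ is FPT for the parameter $k$. Otherwise, it is W[2]-hard under Turing reductions.

\pf The only positive root of unity is $1$. So the condition says that $\rho(A)=0$, and the first assertion follows from Theorems 5 and 8. Assume now that it fails. We take $\FF$ real.

All reductions below attach copies of fixed graphs to single vertices and to a fixed set of $d$ vertices. In a linear term, we create these $d$ vertices first and reserve labels for them. We build the copies attached to a vertex when that vertex is created. Each reduction thus costs $O(1)$ labels.

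\hd{Step 1: Pinned vertices.} We may allow $d$ pairwise nonadjacent vertices $o_a$, where $o_a$ is forced to have color $a$. This is the usual argument with graph algebras \cite{Lov}. For $\phi:D\to D$, let $Z_\phi(G)$ be the partition function with each $o_a$ colored $\phi(a)$. Gluing two graphs along these vertices multiplies the functions $\phi\mapsto Z_\phi(G)$, so they span an algebra with unit. Let $\mathcal{E}$ be the set of maps $\phi$ that no graph distinguishes from the identity. Its indicator belongs to the algebra, so it has the form $\sum_ic_iZ_\phi(G_i)$. If $GG_i$ denotes the glued graph, then $\sum_ic_iZ_A(GG_i)=|\mathcal{E}|\cdot Z_{\mathrm{id}}(G)$.

\hd{Step 2: Available weights.} We now allow vertices to carry products of \emph{available} functions of their color, listed with repetitions. Each of the following rules makes one more function available, and we use them finitely many times.

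\begin{quote}
(a) The function of a fixed graph with one terminal is available. This graph may use available weights and the vertices $o_a$, which must not be adjacent to the terminal.

(b) Let $f_1,\dots,f_s\geq0$ be available and $\vartheta_1,\dots,\vartheta_s$ be real. Let $K\ne\emptyset$ be the set where all $f_i$ are positive, and $J$ the set of maximizers of $\sum_i\vartheta_i\log f_i$ in $K$. Then the indicator of $J$ is available.
\end{quote}

For (a), we attach a copy of the graph at each occurrence. For (b), suppose that the indicator occurs $e$ times, and replace each occurrence by $\prod_if_i^{t_i}$ with all $t_i\geq1$. The result has the form $\sum_\pi c_\pi\prod_i\pi_i^{t_i}$. Here $\pi$ ranges over the polynomially many vectors $(\prod_af_i(a)^{x_a})_i$ with $x\in\NN^K$ and $|x|=e$. Interpolation gives the numbers $c_\pi$. The sum $\sum_i\vartheta_i\log\pi_i$ is maximal exactly when $x$ is supported on $J$. So we add up the $c_\pi$ that come from these $x$.

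\hd{Step 3: Columns.} Every nonzero column of $A$ is available, up to a positive factor. Indeed, let $u_a$ be row $a$ of $A^2$. A path of length $4$ to $o_b$ gives the function $a\mapsto\langle u_a,u_b\rangle$, and a $4$-cycle gives $a\mapsto\langle u_a,u_a\rangle$. By the Cauchy--Schwarz inequality and (b), we can restrict a vertex to the colors $a$ such that $u_a$ is a positive multiple of $u_b$. Since $A$ and $A^2$ have the same kernel, these are the colors whose column is a positive multiple of column $b$. A pendant vertex with this restriction gives column $b$.

\hd{Step 4: Two colors on each side.} Take a maximal rectangle containing a nonsingular positive $2\times2$ submatrix. Each side is the common neighborhood of the other, so both indicators are available by Step 3 and (b). Among the rectangles $(S,T)$ of rank at least $2$ with available indicators, choose one with $|S|+|T|$ minimal.

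Let $P$ be the convex hull of the points $(\log A_{ab})_{b\in T}$ for $a\in S$. By (b), we can restrict $S$ to any face of $P$. As the rank is at least $2$, some edge of $P$ is not parallel to $(1,\dots,1)$. By minimality, $P$ is this edge.

A pendant vertex restricted to $T$ gives the function $h(a)=\sum_{b\in T}A_{ab}$, and $\log h$ is strictly convex along $P$. Subtract from $\log h$ a linear function of the coordinates so that its values at the two ends are equal. By (b), we can restrict $S$ to the two ends. Hence, by minimality, $A[S,T]$ has only two distinct rows. By symmetry, it has only two distinct columns. They form a nonsingular positive $2\times2$ matrix $A'$.

Some column takes distinct values on the two classes of rows. By interpolating from its powers, we can make available any fixed function that is constant on each of the two classes and zero outside $S$. The same holds for $T$. We can thus compensate for the sizes of the classes, and simulate every bipartite instance for $A'$ whose weights are products of vectors from a fixed finite set.

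\hd{Step 5: Hardness.} Apply the construction of Theorem 14 to $A'$, with $r=1$. Omit the correction factors and replace each $L_j$ by its sign. Each solution now has positive weight, and nothing else contributes. The factors $\theta_1^{-1}$ and $\mu^j$ are powers of two fixed numbers, with exponents at most $m$. We move them to two extra terminal bits of the cell, which record whether they apply. Then only finitely many cell functions occur. So the instance has the form required in Step 4, and its partition function is positive exactly when the dominating set exists. $\square$

\section{Conclusion}

For partition functions, the best possible automaton is determined by the complete bipartite graphs, which the clique-width operations create. Their ranks give the optimal base, and the growth of these ranks separates FPT from XP. Three questions remain.

\hd{Is $n^{\rho(A)k}$ optimal for every matrix?} Theorem 14 proves it when $\rho(A)$ is attained by a cyclic rectangle. In general, the functions $g_j$ of (2) are given by large tables, and we do not know how to replace them by gadgets of nearly linear size. Example 3(d) is a test case.

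\hd{What is the optimal base without vertex weights?} It can be less than $R(A)$, because the partition function of a tensor product of matrices then factorizes. For the product of two matrices of $3$-colorings, $R(A)=36$, but time $6^k\cdot\poly$ suffices. Are such products the only source of improvement for nonnegative matrices?

\hd{Does the method extend to degree constraints?} Regular induced subgraphs and defective colorings, also treated in \cite{CD}, impose conditions on the numbers of neighbors of each color. These conditions are not products of edge weights, and our gadgets would change the degrees that they constrain.

\end{document}
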